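# A short proof that pivoting hexagons are universally reconfigurable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya et al. proved that any connected configuration of $n$ hexagonal modules can be transformed into any other by $O(n^3)$ pivots in the monkey model, keeping the configuration connected. We give a short, self-contained proof. One can always either raise a module by one row in $O(n)$ moves, or move a module west in one move. A linear function of the coordinates then pays for all the moves.

## 1. Introduction

A *configuration* is a finite connected set of cells of the hexagonal grid, each occupied by a *module*. In a move, one module pivots to an adjacent cell, and the other modules must remain connected while it does so. The *monkey model* allows two kinds of pivot, restricted moves and monkey moves, which are recalled in Section 2.

**Theorem.** *In the monkey model, any configuration of $n$ modules can be transformed into any other, up to translation, by $O(n^3)$ moves. More precisely, if $n\ge2$ and the two configurations lie at distance $D$, then $O(n^3+nD)$ moves transform one exactly into the other. The moves can be computed in time polynomial in $n$ and $D$.*

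The term $nD$ is unavoidable, since every module must travel distance at least $D$.

**Previous work.** Nguyen, Guibas and Yim [2] showed that restricted moves suffice between configurations that avoid a certain local pattern. The first sentence of the theorem is the main theorem of Akitaya et al. [1], and theirs is the only proof I know of. It has three phases: eliminate the modules of degree one, make the contact graph 2-connected, and dismantle the result while preserving 2-connectivity. The second phase is a recursive procedure with seven subprocedures. It handles 2-cuts and pockets, and steers crews of three modules that build bridges.

**What is new.** The contribution is the proof; the bound is that of [1]. The proof uses no 2-connectivity, bridges or crews, and it makes no distinction between holes and the outer face. It has three ingredients.

- A module that can move and has free space above it can reach a higher row (Lemma 2).
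- There is always a module with free space above it or to its west whose removal cuts off at most a straight path (Lemma 3).
- That path can be shifted out of the way (Lemma 4).

The only outside result used is the Jordan curve theorem for polygons. We do not address the PSPACE-hardness results of [1], which concern other models, or the gap between $O(n^3)$ and the $\Omega(n^2)$ lower bound noted there.

**Borrowed ideas.** Several general ideas come from work on sliding squares and cubes. Passing through a path-shaped configuration is used by Dumitrescu and Pach [3]. Recursing into the part separated by a cut module is used by Abel et al. [4]. Paying for moves with a weighted sum of coordinates is used by Kostitsyna et al. [5], who also shift straight pillars sideways. The fact that a movable hexagon can travel around a closed circuit appears in [1]; we reprove it within Lemma 2.

## 2. The moves

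Identify the cells with their centres. These form a triangular lattice with unit spacing, which we draw with horizontal rows. The six unit vectors of the lattice are the *directions*
$$\mathrm{E},\ \mathrm{NE},\ \mathrm{NW},\ \mathrm{W},\ \mathrm{SW},\ \mathrm{SE}.$$
For a cell $p$, let $x(p)$ be its horizontal coordinate and let $y(p)\in\mathbb Z$ be its row number, increasing upwards. We name modules by their cells. The case $n=1$ is trivial, so assume $n\ge2$.

A module $a$ of a configuration $C$ is *removable* if $C\setminus\{a\}$ is connected. For a triangle $abc$ of mutually adjacent cells, put
$$a^*=b+c-a,\qquad b^*=a+c-b,\qquad c^*=a+b-c.$$
Up to rotation and reflection, these cells are arranged as follows.

```
a*    b     c*
   c     a
      b*
```

**Move rule.** Suppose that the module $a$ is removable, $c^*$ is occupied, and $b,c,b^*$ are empty.

- If $a^*$ is empty, the module may move to $b$ (a *restricted move*).
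- If $a^*$ is occupied, the module may move to $c$ (a *monkey move*).

These are the moves of [1], written in coordinates. The module starts to pivot about the common corner of the hexagons $a,b,c^*$. After $60^\circ$, one of its corners reaches the common corner of $b,c,a^*$. If $a^*$ is empty, it continues to $b$, sweeping only parts of $a,b,c,b^*,a^*$. Otherwise it turns a further $60^\circ$ about the new corner and lands in $c$, sweeping only parts of $a,b,c,b^*$.

Moves are reversible: exchange the names $a,b$ for a restricted move, and the names $a,c$ for a monkey move. In particular, a module that has just moved is removable and has three consecutive empty neighbours.

For a direction $d$, call a module $m$ *$d$-open* if $m+e$ is empty for the three directions $e$ with $e\cdot d>0$. For example, W-open means that the NW, W and SW neighbours are empty. A *lift* is a sequence of at most $6n$ moves of one module that leaves it exactly one row higher.

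## 3. Two ways to lift a module

**Lemma 1.** *Let $m$ be removable and W-open, with $m+\mathrm{NE}$ occupied. If $m+\mathrm W+\mathrm{NW}$ is empty, one move lifts $m$. Otherwise one move takes $m$ to $m+\mathrm W$. The mirror statement, with east and west exchanged, also holds.*

*Proof.* This is the move rule with $a=m$, in the orientation pictured above. ∎

**Lemma 2.** *Let $m$ be removable and either NE-open or NW-open. If some other module is at least as high as $m$, then $m$ can be lifted.*

*Proof.* Let $R=C\setminus\{m\}$. We draw a plane graph $\Gamma$ that records the possible moves of one module around $R$. For each triangle $abc$ disjoint from $R$, join its centre to $a$ by a segment if exactly one of $b^*,c^*$ lies in $R$. Do the same for $b$ and $c$. The vertices of $\Gamma$ are the endpoints of these segments. Every vertex has degree two:

- *Triangle centres.* Among the three pairs from $\{a^*,b^*,c^*\}$, either none or two have exactly one member in $R$. So a centre in $\Gamma$ has two neighbours. By the move rule, one move takes the travelling module from either of them to the other.
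- *Cells.* A cell $a$ in $\Gamma$ has a neighbour in $R$ and three consecutive neighbours outside $R$. So it has a maximal run $z_1,\dots,z_j$ of consecutive neighbours outside $R$ with $3\le j\le5$, and there is no room for a second such run. The edges at $a$ lead into exactly the triangles $az_1z_2$ and $az_{j-1}z_j$.

The cell $m$ has such a run, so it lies on a simple closed polygon $\gamma$ in $\Gamma$, along which the module can travel. All cells of $\gamma$ are adjacent to $R$, so there are fewer than $6n$ of them. It suffices to show that one of them is higher than $m$, since we can then stop at the first such cell.

Suppose that none is higher. Let $m$ be $d$-open with $d\in\{\mathrm{NE},\mathrm{NW}\}$, and let $s\in R$ be a neighbour of $m$. The cell $m+d$ is one of the inner cells $z_2,\dots,z_{j-1}$ of the run at $m$. Hence the lattice path $s,\ m,\ m+d$ crosses $\gamma$ at $m$. It meets $\gamma$ nowhere else, because $\gamma$ meets lattice edges only in its own cells. By the Jordan curve theorem, $\gamma$ separates $s$ from $m+d$.

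Now walk from $s$ through $R$ to a module $t$ at least as high as $m$, step to $t+\mathrm{NE}$, and continue to $m+d$ through the rows above $m$. This lattice path contains no cell of $\gamma$, so it avoids $\gamma$. This is a contradiction. ∎

## 4. Making progress

Let $v\in C$. A set $A\subseteq C\setminus\{v\}$ *hangs from* $v$ if every module adjacent to a module of $A$ lies in $A\cup\{v\}$. In that case $C\setminus A$ is connected, since a path that starts outside $A$ cannot enter $A$ before visiting $v$.

A *whisker of $v$* is a set that hangs from $v$ and has the form
$$\{v+\mathrm{SE},\ v+2\,\mathrm{SE},\ \dots,\ v+k\,\mathrm{SE}\},\qquad k\ge0.$$
The empty set counts as a whisker.

**Lemma 3.** *Suppose that $A$ hangs from $v$ and is not a whisker of $v$. Then there are a module $u\in A$ and a whisker $P\subset A$ of $u$ such that $u$ is NE-, NW- or W-open and $C\setminus(P\cup\{u\})$ is connected.*

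*Proof.* We use induction on $|A|$. The set $A$ is nonempty, so it contains a neighbour of $v$. If $v'=v+\mathrm{SE}$ is the only one, then $A\setminus\{v'\}$ hangs from $v'$ and is not a whisker of $v'$, so induction applies.

Otherwise $v+e\in A$ for some direction $e\ne\mathrm{SE}$. Every such $e$ satisfies $e\cdot d>0$ for some $d\in\{\mathrm{NE},\mathrm{NW},\mathrm W\}$. Choose $u\in A\cup\{v\}$ maximizing $u\cdot d$. Then $u\ne v$, because $v+e$ has a larger value. So all modules adjacent to $u$ lie in $A\cup\{v\}$, and maximality shows that $u$ is $d$-open.

Let $P$ be the set of modules that deleting $u$ separates from $v$. Then $P$ hangs from $u$, and $C\setminus(P\cup\{u\})$ is connected. Since $C\setminus A$ is connected and contains $v$, we have $P\subseteq A\setminus\{u\}$. If $P$ is a whisker of $u$, we are done. Otherwise apply induction to $P$ and $u$. ∎

**Lemma 4.** *Suppose that $A$ hangs from $v$, is not a whisker of $v$, and has no module higher than $v$. Then, moving only modules of $A$, we can perform either*

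*(a) a single move one cell to the west, or*

*(b) at most $n$ horizontal moves followed by a lift.*

*Proof.* Take $u$ and $P$ from Lemma 3, and put $B=C\setminus(P\cup\{u\})$. Write
$$p_i=u+i\,\mathrm{SE},\qquad q_i=p_i+\mathrm E,\qquad P=\{p_1,\dots,p_k\}.$$
The set $B$ is connected and contains $v$. It is adjacent to $u$ but not to $P$. No module of $B$ will move, and we stop as soon as a lift occurs.

The picture shows the longest case for $k=2$, before and after Steps 1 and 2. The symbol `#` marks modules of $B$. Step 3 lifts $q_1$ to the empty cell `o`.

```
#   .   #                 #   .   #
  .   u   .   #             u   .   o   #
    .   p1  .   #             .   .   q1  #
          p2  .                     .   q2
```

*Step 1: shift the whisker east.* We treat $p_k,\dots,p_1$ in this order. We maintain that each module $p_j$ already treated now lies at $q_j$ and is adjacent to $B$.

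When its turn comes, $p_i$ is therefore removable. Its neighbours to the NE, E and SE are $q_{i-1}$, $q_i$ and $p_{i+1}$. These cells are not in $B$, since $B$ is not adjacent to $P$. The only occupied cells outside $B$ are $p_0,\dots,p_i$ and $q_{i+1},\dots,q_k$. Hence $p_i$ is E-open, and its NW neighbour $p_{i-1}$ is occupied.

Apply the mirror form of Lemma 1. If the cell $p_i+\mathrm E+\mathrm{NE}=p_{i-1}+2\mathrm E$ is empty, we lift $p_i$ and stop. Otherwise this cell belongs to $B$, and $p_i$ moves to $q_i$, which is adjacent to it.

*Step 2: move $u$.* Now $u$ is removable. None of $q_1,\dots,q_k$ is adjacent to $u$, so $u$ is still NE-, NW- or W-open. If it is NE- or NW-open, Lemma 2 lifts it, because $v$ is at least as high.

Otherwise $u$ is W-open and $u+\mathrm{NE}$ is occupied. Lemma 1 then lifts $u$ or moves it to $u+\mathrm W$. In the latter case it lands next to the module $u+\mathrm W+\mathrm{NW}$, which belongs to $B$. If $k=0$, this is outcome (a).

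*Step 3: if $k\ge1$, lift $q_1$.* Every module outside $B$ is now adjacent to $B$, so $q_1$ is removable. Its NW, W and SW neighbours are $q_0$, $p_1$ and $p_2$, which are empty. Its NE neighbour $p_0+2\mathrm E$ is occupied, by Step 1. Finally, $q_1+\mathrm W+\mathrm{NW}=p_0$ was vacated in Step 2. So Lemma 1 lifts $q_1$.

In every case we made at most $k+1\le n$ horizontal moves before the lift. ∎

## 5. Proof of the theorem

A *tower* is a configuration with at most one module in each row. We first turn any configuration into a tower, and then connect any two towers.

### Building a tower

Choose a highest module $r$, and put the origin at its cell. We work in rounds. Between rounds, **each positive row contains at most one module**.

At the start of a round, let $v$ be the module in row 1 if there is one, and let $v=r$ otherwise. Let $A$ consist of the modules other than $v$ in rows $y\le0$. Then $A$ hangs from $v$ and has no module higher than $v$. If $A$ is a whisker of $v$, the configuration is a tower and we stop. Otherwise we apply Lemma 4.

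This may lift a module $m$ into a positive row that already contains a module $t$. We claim that $m$ can then be lifted again. Having just moved, $m$ is removable and has three consecutive empty neighbours. In particular, no two opposite neighbours of $m$ are both occupied. There are two cases.

- *Both upper neighbours of $m$ are empty.* Since $t$ is the only other module in its row, $m$ is NE- or NW-open. Lemma 2 lifts it.
- *An upper neighbour is occupied.* By symmetry, let it be $m+\mathrm{NE}$. It is alone in its row, so it must be adjacent to $t$, because $C\setminus\{m\}$ is connected. Thus $t=m+\mathrm E$, and the cells $m+\mathrm W$, $m+\mathrm{NW}$ and $m+\mathrm W+\mathrm{NW}$ are empty. So is $m+\mathrm{SW}$, which is opposite $m+\mathrm{NE}$. Lemma 1 lifts $m$.

We keep lifting $m$ until it is alone in its row. This restores the invariant and ends the round.

### Counting the moves

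The module $r$ stays fixed until row 1 is occupied, and the first module lifted into row 1 never moves again. By connectivity, every module therefore stays within $2n$ lattice steps of the origin. Hence the potential
$$\Phi=\sum_{p\in C}\bigl(14n\,y(p)-x(p)\bigr)$$
always satisfies $|\Phi|\le30n^3$.

A move of type (a) increases $\Phi$ by 1. A lift, together with the horizontal moves that precede it in (b), if any, takes at most $7n$ moves. Each of these changes $\sum x(p)$ by at most 1, and together they increase $\sum y(p)$ by 1. So they increase $\Phi$ by at least $14n-7n=7n$.

Thus each round increases $\Phi$ by at least the number of moves it makes. Every round makes a move, so we reach a tower after at most $60n^3$ moves.

### Connecting two towers

Let $t_1,\dots,t_n$ be a tower, listed from the bottom. By symmetry, assume $t_2=t_1+\mathrm{NW}$. The bottom module can roll up the east side:
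$$t_1\to t_2+\mathrm E\to t_3+\mathrm E\to\dots\to t_n+\mathrm E\to t_n+\mathrm{NE}\to t_n+\mathrm{NW}.$$
Each step is a restricted move. Indeed, its two ends are neighbours of one stationary module. Each cell required to be empty lies east of the stationary module in its row, or in a row with no stationary module. So at most $n+1$ moves *advance* the tower: they remove its bottom cell and extend its top to the NE or NW, as we choose.

Now take two configurations at distance $D$, and turn each into a tower. The tops of the towers differ by $\alpha\,\mathrm{NE}+\beta\,\mathrm{NW}$, for integers with $|\alpha|+|\beta|=O(n+D)$. For each of the two directions, advance whichever tower is behind, until the tops coincide. Then advance both towers $n$ more times to the NW. They are now the same straight path.

The two sequences have $O(n^3+nD)$ moves in total. The first, followed by the reverse of the second, is the required reconfiguration. If translations are ignored, we may take $D=0$.

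Every step is constructive. Lemma 2 follows a polygon with $O(n)$ vertices, and Lemma 3 needs at most $n$ graph searches. So the moves can be computed in polynomial time. ∎
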